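\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}

\begin{document}

\title{Batson's bound follows from a single projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batson showed that the nonorientable four-ball genus of a knot satisfies
\[
\gamma_4(K)\geq\frac{\sigma(K)}{2}-d\left(S^3_{-1}(K)\right).
\]
We give a short proof. A sphere cuts the surface into an orientable piece and one crosscap. The usual slice genus bound handles the orientable piece. The crosscap gives a negative definite spin four-manifold bounded by two surgeries and $\RP^3\#\RP^3$. The only value of a correction term needed in the proof is $d(\RP^3)=\pm\frac14$.
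\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ may bound a nonorientable surface in $B^4$ that is far smaller than any orientable one. The torus knot $T_{2,2k+1}$, for instance, has slice genus $k$ and spans a M\"obius band. So the familiar slice genus bounds do not carry over as they stand, and for a long time it was unknown whether a bounded number of crosscaps suffices for all knots. Batson \cite{Bat} settled this with the following inequality.

\begin{thm}[Batson]\label{thm:main}
Every smooth nonorientable surface $F\subset B^4$ with boundary a knot $K$ satisfies
\[
b_1(F)\geq\frac{\sigma(K)}{2}-d\left(S^3_{-1}(K)\right).
\]
Here $\sigma$ is the knot signature, $S^3_{-1}(K)$ is $-1$ surgery on $K$, and $d$ is the Heegaard Floer correction term.
\end{thm}

Torus knots make the right side as large as we like.

\begin{thm}[Batson]\label{thm:torus}
If a smooth surface $F\subset B^4$ has boundary $T_{2k,2k-1}$, then $b_1(F)\geq k-1$.
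\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

We first fix notation. Surfaces are smooth, compact, connected and properly embedded. We write $g_4$ for the orientable slice genus, $\gamma_4$ for the least $b_1$ of a nonorientable surface in $B^4$ bounded by the knot, and $\overline K$ for the mirror of $K$. The positive trefoil has signature $-2$. The \emph{normal Euler number} $e(F)$ is the signed number of intersections of $F$ with a transverse pushoff that gives the Seifert framing on each boundary knot. It is additive when surfaces are stacked, and it vanishes for an orientable surface in $B^4$ bounded by a knot.

Gordon and Litherland \cite{GL} proved that the double cover of $B^4$ branched along $F$ has signature $\sigma(K)-e(F)/2$. Its second Betti number is $b_1(F)$, so
\begin{equation}\label{eq:GL}
\left|\sigma(K)-\frac{e(F)}{2}\right|\leq b_1(F).
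\end{equation}
As in \cite{Bat}, the task is therefore to bound $e(F)$ from above.

Our argument has two parts. We begin by separating one crosscap from the rest of the surface.

\begin{prop}\label{prop:cut}
Let $F\subset B^4$ be a nonorientable surface with boundary a knot $K$ and with $b_1(F)=2g+1$. After an isotopy fixing $K$, the sphere of radius $1/2$ meets $F$ transversely in a knot $J$, the part of $F$ inside it is orientable of genus $g$, and the part outside is a twice-punctured $\RP^2$.
\end{prop}

The outer part carries the whole Euler number. We cap it off with a $2$-handle at each end, and blow up until the resulting projective plane has Euler number zero. Its complement is then spin and negative definite, with second Betti number $e(F)$. This gives:

\begin{prop}\label{prop:crosscap}
Let $M\subset S^3\times[\frac12,1]$ be a twice-punctured $\RP^2$, with boundary a knot $J$ in the inner sphere and a knot $K$ in the outer one. Then
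\[
e(M)\leq 4d\left(S^3_{-1}(K)\right)+4d\left(S^3_{-1}(\overline J)\right)+2.
\]
\end{prop}

Rasmussen's bound for the orientable slice genus \cite{Ras} controls the term involving $J$, and we recover Batson's estimate for the Euler number.

\begin{thm}[Batson]\label{thm:euler}
Every surface $F\subset B^4$ with boundary a knot $K$ satisfies
\[
\frac{e(F)}{2}\leq 2d\left(S^3_{-1}(K)\right)+b_1(F).
\]
\end{thm}

Theorem \ref{thm:main} follows at once, since \eqref{eq:GL} and Theorem \ref{thm:euler} give
\[
\sigma(K)\leq\frac{e(F)}{2}+b_1(F)\leq 2d\left(S^3_{-1}(K)\right)+2b_1(F).
\]
This holds for orientable $F$ too. Hence the conclusion of Theorem \ref{thm:main} also holds for disconnected surfaces, as closed components can be discarded.

Batson's own proof replaces $F$ by an orientable surface in a punctured $S^2\times S^2$, using explicit slice disks for a link and a comparison of framings. It then selects a $\mathrm{Spin}^c$ structure on a semidefinite cobordism, computes $c_1^2$, and applies the theory of correction terms for manifolds with $b_1>0$. Golla and Marengon \cite{GoMa} prove a stronger inequality by deleting the entire capped-off nonorientable surface. They classify the $\mathrm{Spin}^c$ structures on its complement, and use the correction terms of circle bundles over all nonorientable surfaces, computed by Levine, Ruberman and Strle \cite{LRS}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} obtain a bound of the same shape for their invariant $\upsilon$, by constructing maps for band moves on unoriented knot Floer homology.

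The proof below needs no link diagram, no Chern class calculation, and no Floer theory built for nonorientable surfaces. Correction terms appear only for rational homology spheres, and any spin structure on the complement will do. We quote two Floer-theoretic inequalities, both older than \cite{Bat}. One is the Ozsv\'ath--Szab\'o inequality for definite manifolds. The other is Rasmussen's, which concerns orientable surfaces only. Its proof uses circle bundles over orientable surfaces, and it takes the place of the formula for those bundles quoted in \cite{Bat}.

Several ingredients are borrowed. Proposition \ref{prop:cut} is a version of a classical normal form. Gong and Marengon sketch essentially the same statement using band slides \cite[Lemma 3.2]{GnMa}, and we include a direct proof. Capping off with a $-1$-framed handle and stabilizing by $\RP^2$ come from \cite{Bat}. The use of a $\mathrm{Spin}^c$ structure that does not extend over a nonorientable surface comes from \cite{LRS,GoMa}, which are the closest to our argument. Lawson \cite{Law} studied projective planes in definite manifolds earlier, and blowing up to adjust a characteristic surface goes back to Kervaire and Milnor \cite{KM}. Our contribution is to combine these so that the only surface removed is an $\RP^2$ of Euler number zero.

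\section{Isolating a crosscap}

This section contains all the manipulation of $F$ that we need.

\begin{prop*}[\bf\ref{prop:cut}]
Let $F\subset B^4$ be a nonorientable surface with boundary a knot $K$ and with $b_1(F)=2g+1$. After an isotopy fixing $K$, the sphere of radius $1/2$ meets $F$ transversely in a knot $J$, the part of $F$ inside it is orientable of genus $g$, and the part outside is a twice-punctured $\RP^2$.
\end{prop*}

\begin{proof}
Move $F$ off the origin, and write its embedding in polar coordinates as $(\theta,r)\colon F\to S^3\times(0,1]$.

\medskip

\emph{Step 1: Put the saddles in a thin shell on which $\theta$ is an embedding.}

\medskip

By the standard rearrangement of critical points in codimension two (see \cite[Section 4]{BP}), we may assume that $r$ is a Morse function with its minima below $1/2$, all its saddles at $1/2$, and its maxima above $1/2$. A generic map from a surface to $S^3$ is an immersion away from isolated points. After perturbing $\theta$, with $r$ fixed, we may assume that these points miss the graph $r^{-1}(1/2)$. On this graph $\theta$ is injective, because $F$ is embedded. So for small $\delta$, the map $\theta$ embeds the subsurface
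\[
R=r^{-1}\left[\tfrac12-\delta,\tfrac12+\delta\right]
\]
in $S^3$. The part of $F$ below $R$ consists of disks. The part above $R$ consists of disks and a collar of $K$.

\medskip

\emph{Step 2: Choose $J$, and make it a level set.}

\medskip

As an abstract surface, $F$ is a punctured connected sum of $\RP^2$ and $g$ tori. Hence a simple closed curve $J$ divides it into an orientable surface $G$ of genus $g$ and a twice-punctured projective plane $M$ containing $K$. Disjoint disks in a connected surface can be shrunk and moved anywhere, and a collar can be made thin. We may therefore choose $J$ in the interior of $R$, with everything below $R$ lying in $G$ and everything above $R$ lying in $M$.

Pick a smooth function $h\colon R\to[\frac12-\delta,\frac12+\delta]$ that equals $r$ near $\del R$, is less than $1/2$ on the $G$ side of $J$, is greater than $1/2$ on the $M$ side, and has $1/2$ as a regular value. Move $R$ by the maps
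\[
\bigl(\theta,\,(1-t)r+th\bigr),\qquad 0\leq t\leq1.
\]
Each is an embedding because $\theta|_R$ is. Each is unchanged near $\del R$ and has image in the shell, which misses $F\setminus R$. This defines an isotopy of $F$, at the end of which $G$ lies inside the sphere of radius $1/2$ and $M$ lies outside.
\end{proof}

\section{$d$-invariants}

Ozsv\'ath and Szab\'o \cite{OS} assign a rational number $d(Y,\mathfrak t)$ to an oriented rational homology sphere $Y$ with a $\mathrm{Spin}^c$ structure $\mathfrak t$. It is additive under connected sum, and its two values on $\RP^3$ are $\pm\frac14$ \cite[Theorem 4.3 and Proposition 4.8]{OS}. Thus, for either orientation and every $\mathfrak t$,
\begin{equation}\label{eq:rp3}
d(\RP^3\#\RP^3,\mathfrak t)\leq\tfrac12.
\end{equation}
The two inequalities we quote are the following.

\begin{prop}[{\cite[Theorem 9.6]{OS}}]\label{prop:OS}
Let $W$ be a compact, connected, smooth four-manifold whose boundary components $Y_i$ are rational homology spheres. If $W$ is negative definite and has a spin structure, inducing $\mathfrak t_i$ on $Y_i$, then
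\[
b_2(W)\leq4\sum_i d(Y_i,\mathfrak t_i).
\]
\end{prop}

This is the case $c_1=0$ of the inequality $c_1^2+b_2\leq4d$. That inequality is stated for connected boundary. To reduce to that case, drill out arcs joining the $Y_i$, which replaces them by their connected sum and preserves the intersection form.

\begin{prop}[{\cite[Theorem 2.3]{Ras}}]\label{prop:Ras}
For every knot $J\subset S^3$,
\[
0\leq d\left(S^3_{-1}(J)\right)\leq2\left\lceil\frac{g_4(J)}{2}\right\rceil.
\]
\end{prop}

Rasmussen states this as $h_0\leq\lceil g_4/2\rceil$, for a nonnegative integer $h_0$ which, up to mirroring, is now written $V_0$. The identity $d(S^3_{-1}(J))=2V_0(\overline J)$ is a case of \cite[Proposition 1.6]{NW}.

\begin{proof}[Proof of Proposition \ref{prop:crosscap}]
Write $e=e(M)$. Both correction terms are nonnegative, so we may assume $e\geq2$.

Attach $2$-handles to $S^3\times[\frac12,1]$ along $K$ and $J$, each with framing $-1$ in the boundary orientation. The inner sphere is oppositely oriented, so the new boundary is $S^3_{-1}(K)\sqcup S^3_{-1}(\overline J)$. The cores of the handles, capped with Seifert surfaces, give an orthogonal basis $E_1,E_2$ of $H_2$ with $E_i^2=-1$. The union of $M$ with the two cores is a projective plane. Its Euler number is $e-2$, since each core contributes $-1$. It meets each cocore once, so its class mod $2$ is $E_1+E_2$.

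Now take the connected sum of this pair with $e-2$ copies of $(\overline{\CP}^2,\CP^1)$. We obtain a projective plane $P$ in a simply connected four-manifold $X$, and a basis $E_1,\dots,E_e$ of $H_2(X)$, with
\[
E_i\cdot E_j=-\delta_{ij},\qquad [P]\equiv E_1+\dots+E_e \pmod 2,\qquad e(P)=0.
\]
Let $N$ be a tubular neighborhood of $P$, and let $W=X\setminus\operatorname{int}N$. We check three properties of $W$.

\smallskip

\emph{The new boundary component is $\RP^3\#\RP^3$.} Since $e(P)=0$, the normal bundle of $P$ has a nowhere zero section. As $X$ is orientable, the complementary line bundle is the orientation bundle of $P$. So the circle bundle $\del N$ is the double of the twisted interval bundle over $\RP^2$, and that interval bundle is a punctured $\RP^3$.

\smallskip

\emph{$W$ is negative definite with $b_2(W)=e$.} Both $N$ and $\del N$ have trivial rational homology in degrees $1$ and $2$. By Mayer--Vietoris, inclusion induces an isomorphism $H_2(W;\Q)\cong H_2(X;\Q)$.

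\smallskip

\emph{$W$ is spin.} For $x=\sum x_iE_i\in H_2(X;\Z/2)$, we have
\[
\langle w_2(X),x\rangle=x\cdot x=\sum x_i=x\cdot[P]\quad\text{in }\Z/2.
\]
This vanishes for every cycle disjoint from $P$, so $w_2(W)=0$.

\smallskip

Apply Proposition \ref{prop:OS} to any spin structure on $W$. Together with \eqref{eq:rp3}, it gives
\[
e\leq4d\left(S^3_{-1}(K)\right)+4d\left(S^3_{-1}(\overline J)\right)+4\cdot\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Connected sum with the standard $\RP^2\subset S^4$ of Euler number $+2$ raises $b_1(F)$ by one and leaves $e(F)-2b_1(F)$ unchanged. So we may assume that $F$ is nonorientable and that $b_1(F)=2g+1$ with $g$ \emph{even}.

Cut $F$ as in Proposition \ref{prop:cut}. The inner piece is orientable, so the outer piece $M$ has $e(M)=e(F)$. The inner piece also shows that $g_4(\overline J)=g_4(J)\leq g$. Since $g$ is even, Proposition \ref{prop:Ras} gives $d(S^3_{-1}(\overline J))\leq g$. By Proposition \ref{prop:crosscap},
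\[
e(F)\leq4d\left(S^3_{-1}(K)\right)+4g+2=4d\left(S^3_{-1}(K)\right)+2b_1(F).\qedhere
\]
\end{proof}

As shown in the introduction, Theorem \ref{thm:main} follows.

\begin{rem*}
The signs and constants can be tested on the mirror $K$ of $T_{2,5}$. It bounds a M\"obius band with $e=10$, and $d(S^3_{-1}(K))=2$. Removing a small disk from the band, we may take $J$ to be the unknot. Proposition \ref{prop:crosscap} is then the equality $10=8+0+2$.
\end{rem*}

\section{Torus Knots}

For completeness we deduce Theorem \ref{thm:torus}. The two values we need were found in \cite{Bat}, and we recover them here by counting. Let $p=2k$ and $q=2k-1$ with $k\geq2$, and let $K$ be the mirror of $T_{p,q}$.

The signature of $K$ is a sum over the pairs $(i,j)$ with $0<i<p$ and $0<j<q$. A pair counts $+1$ if $\frac12<\frac ip+\frac jq<\frac32$, and $-1$ otherwise \cite{Lit}. The condition $\frac ip+\frac jq<\frac12$ reads $i+j+\frac jq<k$, that is, $i+j\leq k-1$. It holds for $\binom{k-1}{2}$ pairs, and by symmetry the same number of pairs have $\frac ip+\frac jq>\frac32$. Equality never occurs. Therefore
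\[
\sigma(K)=(2k-1)(2k-2)-4\binom{k-1}{2}=2k^2-2.
\]

Because $T_{p,q}$ has a positive lens space surgery, $d(S^3_{-1}(K))=2\sum_{j>0}ja_j$, where $\sum a_jT^j$ is the symmetrized Alexander polynomial \cite[Sections 7 and 8]{OS}. Let $S$ be the set of nonnegative integer combinations of $p$ and $q$, and let $n=(k-1)(2k-1)$ be the genus of $T_{p,q}$. Then
\[
\sum_j a_jT^{n+j}=\frac{(1-T)(1-T^{pq})}{(1-T^p)(1-T^q)}=(1-T)\sum_{s\in S}T^s.
\]
Summation by parts shows that $\sum_{j>0}ja_j=\sum_{j>0}ja_{-j}$ is the number of elements of $S$ less than $n$. These are the integers $mq+i$ with $0\leq i\leq m\leq k-2$, and there are $\binom k2$ of them. So
\[
d\left(S^3_{-1}(K)\right)=k^2-k.
\]

If $F$ has boundary $T_{2k,2k-1}$, its mirror image has boundary $K$. The inequality of Theorem \ref{thm:main}, which we proved for orientable surfaces as well, now gives
\[
b_1(F)\geq(k^2-1)-(k^2-k)=k-1.
\]
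This proves Theorem \ref{thm:torus}. Batson's band moves on the torus \cite[Section 4]{Bat} produce a nonorientable surface attaining the bound, so $\gamma_4(T_{2k,2k-1})=k-1$.

\end{document}
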